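\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A sharp criterion for a nonlocal Liouville property]{A sharp geometric criterion for the Liouville property of nonlocal problems outside large obstacles}
\author{Claude}
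\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$\int_{\R^N\setminus\lambda K}J(x-y)(u(y)-u(x))\dd y+f(u(x))=0,\quad x\in\R^N\setminus\lambda K,$$
where $f$ is bistable and $K$ is any smooth compact obstacle with connected complement. For large $\lambda$, we determine when $u\equiv1$ is the only solution with values in $[0,1]$ that tends to $1$ at infinity. The threshold is $\int_0^1f=\sigma h(K)/\lambda+o(1/\lambda)$. Here $\sigma$ is a surface tension, and $h(K)$ is the largest curvature of a constant mean curvature hypersurface that meets $K$ orthogonally and cuts off a bounded pocket. Apart from degenerate cases, $h(K)>0$ exactly when a minimal hypersurface cuts off such a pocket. For a connected planar obstacle, this means that $K$ has an exterior double normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A nonlocal problem outside an obstacle}
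Let $K\subset\R^N$, $N\ge2$, be compact. Given a probability density $J$ and an open set $D$, write
$$L_Du(x):=\int_DJ(x-y)(u(y)-u(x))\dd y.$$
This paper deals with the problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
L_{\R^N\setminus K}u+f(u)=0&\text{in }\R^N\setminus K,\\[2pt]
0\le u\le1&\text{in }\R^N\setminus K,\\[2pt]
u(x)\to1&\text{as }|x|\to\infty,
\end{array}\right.
\end{equation}
where $f$ is bistable with stable zeros $0$ and $1$. We say that $(K,f)$ has the \emph{Liouville property} if every measurable solution equals $1$ almost everywhere.

The unknown is the density of a population that moves by jumps and cannot settle in $K$. A planar front that runs into the obstacle leaves a solution of \eqref{P} behind it \cite{BC2}. The Liouville property thus guarantees that the invasion is complete.

For the Laplacian with Neumann conditions, Berestycki, Hamel and Matano \cite{BHM} proved this property for starshaped and for directionally convex obstacles. They also showed that it can fail for an annulus pierced by a thin channel. Bouhours \cite{Bou} studied its stability under perturbations of $K$. Guo, Hamel and Sheng \cite{GHS} proved it for large dilations of any smooth obstacle with connected complement, when $f$ is fixed and $\int_0^1f>0$.

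For \eqref{P}, Brasseur, Coville, Hamel and Valdinoci \cite{BCHV} treated convex and nearly convex obstacles, and conjectured the same conclusion for starshaped ones. Brasseur and Coville \cite{BC1} then constructed simply connected counterexamples. They asked which geometric assumptions on $K$ are optimal for the Liouville property.

We answer this question for smooth obstacles that are large compared with the range of $J$. We fix an arbitrary shape $K$ and consider its dilations $\lambda K$. Geometry and reaction then compete when $\int_0^1f$ is of order $1/\lambda$, and we show that one number, depending only on $K$, decides the outcome.

\subsection{Main results}
Throughout the paper,
\begin{equation}\label{HK}
\begin{array}{l}
K\text{ is the closure of a nonempty bounded smooth open set,}\\
\text{and }\Omega:=\R^N\setminus K\text{ is connected},
\end{array}
\end{equation}
\begin{equation}\label{HJ}
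J\in C^1(\R^N)\text{ is non-negative and radial, has unit mass, and vanishes outside }B_1.
\end{equation}
We consider the nonlinearities $f_\mu:=f_0+\mu g$, where, for some $\theta\in(0,1)$,
\begin{equation}\label{Hf}
\left\{\begin{array}{l}
f_0,g\in C^2([0,1]),\quad f_0(0)=f_0(1)=0,\quad f_0<0\text{ in }(0,\theta),\quad f_0>0\text{ in }(\theta,1),\\[2pt]
f_0'(0)<0,\quad f_0'(\theta)>0,\quad f_0'(1)<0,\quad \max f_0'<\frac12,\quad\int_0^1f_0=0,\\[2pt]
g\ge0,\quad g(0)=g(1)=0,\quad\int_0^1g=1.
\end{array}\right.
\end{equation}
Thus $\mu=\int_0^1f_\mu$. The bound $\frac12$ is the one used in \cite{BCHV} to exclude discontinuous solutions along a convex wall. The standard example is $s(1-s)(s-\frac12+6\mu)$.

Let $J_1(t):=\int_{\R^{N-1}}J(t,z')\dd z'$. By \cite{BFRW} there is a non-decreasing standing front $\phi$, that is,
\begin{equation}\label{front}
J_1*\phi-\phi+f_0(\phi)=0\ \text{ in }\R,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1.
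\end{equation}
It is of class $C^2$ (see Section~\ref{S2}). We set
\begin{equation}\label{sigma}
a(s):=\frac12\int_{\R^N}J(z)\,z_2^2\,\phi'(s+z_1)\dd z,\qquad\sigma:=\int_\R a\,\phi'>0.
\end{equation}

We now describe the geometric quantity. Let $P(E)$ denote the perimeter of $E\subset\Omega$ relative to $\Omega$. For $h\in\R$, an \emph{$h$-pocket} is a bounded set $E\subset\Omega$, of positive measure and finite perimeter, which minimises $P(E)+h|E|$ under perturbations supported in some neighbourhood of each point of its interface $\Sigma:=\spt E\cap\spt(\Omega\setminus E)$. We define
\begin{equation}\label{hK}
h(K):=\sup\{h\ge0\,;\ \text{there is an $h$-pocket}\},\qquad\sup\varnothing:=0.
\end{equation}

We say that a smooth compact hypersurface $\Sigma\subset\Ob$ \emph{cuts off} a bounded open set $E\subset\Omega$ if $\Sigma$ meets $\partial K$ transversally and exactly along $\partial\Sigma$, if $\Sigma=\overline{\Omega\cap\partial E}$, and if $E$ lies on one side of $\Sigma$. We then call $\n$ the unit normal pointing out of $E$, and $H_\Sigma:=\operatorname{div}_\Sigma\n$. When $N\le7$, regularity theory shows that every $h$-pocket is cut off by a smooth hypersurface with $H_\Sigma=-h$ that meets $\partial K$ orthogonally (see \cite{GJ,Gr,DPM} and the references there). So $\Sigma$ is a meniscus bulging into the pocket. In the plane it consists of circular arcs of radius $1/|h|$.

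Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{HK}--\eqref{Hf}. Then $h(K)<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] Let $h>h(K)$. For all large $\lambda$, the pair $(\lambda K,f)$ has the Liouville property for every continuous $f\ge f_{\sigma h/\lambda}$.
\item[(ii)] Let $0\le h<h(K)$, and let $E$ be an $h_1$-pocket with $h_1>h$. There is $c>0$ such that, for all large $\lambda$ and all $\mu\in[0,\sigma h/\lambda]$, problem \eqref{P} with data $(\lambda K,f_\mu)$ has a Lipschitz solution satisfying $u\le e^{-c\lambda}$ on $\lambda\spt E$.
\end{enumerate}
In particular, the supremum $\mu_c(\lambda)$ of the $\mu\ge0$ for which $(\lambda K,f_\mu)$ lacks the Liouville property satisfies
$$\lim_{\lambda\to\infty}\lambda\,\mu_c(\lambda)=\sigma\,h(K).$$
\end{theorem}

The next theorem tells when $h(K)$ vanishes. Let $\nu$ be the unit normal to $\partial K$ pointing into $\Omega$. A minimal hypersurface $\Sigma$ orthogonal to $\partial K$, with second fundamental form $A_\Sigma$, is \emph{nondegenerate} if the only solution of the Jacobi problem
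\begin{equation}\label{Jacobi}
\Delta_\Sigma\xi+|A_\Sigma|^2\xi=0\ \text{ in }\Sigma,\qquad-\partial_\nu\xi+(D\nu\,\n\cdot\n)\,\xi=0\ \text{ on }\partial\Sigma
\end{equation}
is $\xi=0$.

\begin{theorem}\label{T2}
Assume \eqref{HK}.
\begin{enumerate}
\item[(i)] If $h(K)>0$, there is a $0$-pocket.
\item[(ii)] If a nondegenerate minimal hypersurface orthogonal to $\partial K$ cuts off a bounded set, then $h(K)>0$.
\item[(iii)] If $N\le7$, then $h(K)$ is the supremum of the $h\ge0$ for which some smooth hypersurface with $H_\Sigma=-h$, orthogonal to $\partial K$, cuts off a bounded set.
\end{enumerate}
\end{theorem}

Up to degenerate cases, the optimal assumption is therefore that \emph{no soap film resting on $K$ encloses a bounded region}. In the plane this condition is elementary. A \emph{double normal} is a nontrivial segment contained in $\Ob$ whose two ends lie on $\partial K$ and which is orthogonal to $\partial K$ there.

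\begin{theorem}\label{T3}
Assume \eqref{HK}--\eqref{Hf}.
\begin{enumerate}
\item[(i)] Suppose that $N=2$ and $K$ has no double normal, or that $N\ge2$ and $K$ is starshaped with respect to an interior point. Then, for all large $\lambda$, the pair $(\lambda K,f)$ has the Liouville property for every continuous $f\ge f_0$.
\item[(ii)] Suppose that $N=2$, that $K$ is connected, and that $K$ has a double normal of length $\ell$ whose interior lies in $\Omega$. Let $k_1,k_2$ be the curvatures of $\partial K$ at its ends, counted positively where $K$ is convex. If $k_1+k_2+\ell k_1k_2\ne0$, then $h(K)>0$, so that Theorem~\ref{T1}(ii) applies.
\end{enumerate}
\end{theorem}

In (i) the required size does not depend on how small $\int_0^1f$ is. The balanced case is included.

\begin{rem}
These results say nothing about obstacles whose details are comparable to the range of $J$. Moreover, when $h(K)=0$ we obtain in general only $\mu_c(\lambda)=o(1/\lambda)$. We get $\mu_c(\lambda)=0$ under a somewhat stronger condition, namely that of Proposition~\ref{Liouville} with $h=0$.
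\end{rem}

Let us explain the proof. We show that the rescaled sets where super-solutions stay away from $1$ converge to a closed set whose mean curvature is at most $-h$, in a viscosity sense that includes a right-angle condition on $\partial K$. The same statement for sub-solutions, combined with a comparison principle for such sets, produces the nonconstant solutions.

The difficulty lies at the wall. Problem \eqref{P} has no boundary condition and no reflection symmetry. Near the wall a planar front makes an error of order $1$, even when it is orthogonal to the wall, whereas curvature has an effect of order $1/\lambda$. We do not construct this boundary layer. Instead we prove a Liouville theorem in a half-space (Proposition~\ref{wedge}): the uninvaded region cannot fit into an acute wedge. We then bend the test functions on all scales between $1$ and $\lambda$, in order to connect this theorem with an interior curvature estimate.

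Several ideas come from earlier work. For the Laplacian, the relation with local minimisers of the perimeter goes back to Kohn and Sternberg \cite{KoS}, and the limit with a contact angle is treated by Barles and Da Lio \cite{BD}. Blocking criteria based on circular arcs and spherical caps were obtained for particular cylindrical domains in \cite{MNL,EGL}. For nonlocal equations, Alberti and Bellettini \cite{AB2} proved $\Gamma$-convergence to the perimeter. This controls minimisers, but not arbitrary solutions. We borrow from \cite{AB1} the use of the inverse of a monotone profile as the unknown. Our interior estimate uses correctors, as in the whole-space theory of Katsoulakis and Souganidis \cite{KS}, and slides curved profiles, as in Savin \cite{Sav}. Our weak notion of mean curvature is a free boundary variant of White's \cite{Wh}.

Section~\ref{S2} collects preliminary facts. Section~\ref{S3} is purely geometric and contains the proof of Theorem~\ref{T2}. Sections~\ref{S4} and \ref{S5} give the interior estimate and the half-space theorem, which are combined in Section~\ref{S6}. Theorems~\ref{T1} and \ref{T3} are proved in Section~\ref{S7}.

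\subsection*{Notations}
$B_r(x)$ is the open ball of centre $x$ and radius $r$, and $B_r:=B_r(0)$. We fix $R$ with $K\subset B_R$. We also fix $d\in C^\infty(\R^N)$, constant outside a compact set, which agrees near $\partial K$ with the signed distance to $\partial K$, positive in $\Omega$. Thus $\nabla d=\nu$ on $\partial K$. For $E\subset\Omega$, $\spt E$ is the set of $x\in\Ob$ such that $|E\cap B_r(x)|>0$ for all $r>0$. For a sequence of sets, $\limsup F_n$ is the closed set of all limits of subsequences of points $x_n\in F_n$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{S2}

Fix $\delta\in(0,\frac12)$ and $c_0,\mu_0>0$ such that, for $|\mu|\le\mu_0$,
\begin{equation}\label{c0}
f_\mu(s)\le-c_0s\ \text{ on }[0,\delta],\qquad f_\mu(s)\ge c_0(1-s)\ \text{ on }[1-\delta,1],\qquad f_\mu'\le\tfrac12-2c_0.
\end{equation}
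From now on $|\mu|\le\mu_0$, and $D$ is $\R^N$, a half-space, or the image of $\lambda\Omega$ under a rigid motion. As $\Omega$ satisfies a uniform interior ball condition, we may take $\lambda$ so large that
$$\J(x):=\int_DJ(x-y)\dd y\ge\tfrac12-c_0\quad\text{in }\overline D.$$
Then $s\mapsto\J(x)s-f_\mu(s)$ maps $[0,1]$ onto $[0,\J(x)]$ and has slope at least $c_0$. For measurable $u:D\to[0,1]$ we can therefore define $\T_\mu u:\overline D\to[0,1]$ by
$$\J(x)\,\T_\mu u(x)-f_\mu(\T_\mu u(x))=\int_DJ(x-y)u(y)\dd y.$$
The operator $\T_\mu$ is order preserving. The function $\T_\mu u$ is Lipschitz with constant $M_0:=2\|\nabla J\|_{L^1}/c_0$. If $D=\lambda\Omega$ and $u$ tends to $1$ at infinity, so does $\T_\mu u$. Finally, $L_Du+f_\mu(u)$ has the sign of $\T_\mu u-u$.

By a \emph{super-solution} with parameter $\mu$ we mean an $M_0$-Lipschitz function $u:\overline D\to[0,1]$ with $L_Du+f_\mu(u)\le0$ in $\overline D$. Sub-solutions are defined by the opposite inequality. If a measurable $u$ satisfies the inequality almost everywhere, then $\T_\mu u$ is a super-solution and $\T_\mu u\le u$ a.e. We write
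$$F(u):=\{x\in\overline D\,;\ u(x)\le1-\delta\}.$$

\begin{rem}\label{dual}
If $u$ is a sub-solution with parameter $\mu$, then $1-u$ is a super-solution with parameter $-\mu$ for the data $-f_0(1-\cdot)$ and $g(1-\cdot)$. These data satisfy \eqref{Hf} and \eqref{c0}. Their front is $1-\phi(-\cdot)$, which gives the same $\sigma$.
\end{rem}

\begin{lemma}\label{decay}
Let $\gamma:=\log(1+c_0)$. Every super-solution satisfies
$$1-u(x)\le\exp\big(-\gamma\dist(x,\{u<1-\delta\})\big)\quad\text{in }\overline D.$$
In particular $u\equiv1$ if $F(u)$ is empty.
\end{lemma}

\begin{proof}
Let $v:=1-u$. If $u(x)\ge1-\delta$, then \eqref{c0} gives $(\J(x)+c_0)v(x)\le\J(x)\sup_{B_1(x)\cap D}v$. Hence $v(x)\le e^{-\gamma}\sup_{B_1(x)\cap D}v$, and it suffices to iterate.
\end{proof}

Since $J_1\in C^1$ and $s\mapsto s-f_0(s)$ is a $C^2$ diffeomorphism, \eqref{front} shows that $\phi\in C^2$, with bounded derivatives. Lemma~\ref{decay} and Remark~\ref{dual} give
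\begin{equation}\label{tails}
\phi(s)\le Ce^{\gamma s},\qquad1-\phi(s)\le Ce^{-\gamma s}.
\end{equation}
Differentiating \eqref{front}, we find $\Lin\phi'=0$, where
$$\Lin q:=J_1*q-q+f_0'(\phi)q.$$
Thus $\frac12\phi'\le J_1*\phi'\le C\phi'$. Since $J$ is radial and $N\ge2$, we have $J_1(0)>0$, so some convolution power of $J_1$ is positive on $[-3,3]$. It follows that $\phi'(s)\ge c\int_{s-3}^{s+3}\phi'$. As $\phi'(s+t)\le C\int_{s+t-1}^{s+t+1}\phi'$, we obtain
\begin{equation}\label{harnack}
0<\phi'(s+t)\le C\phi'(s)\quad\text{for }s\in\R,\ |t|\le2.
\end{equation}

The next lemma provides correctors. It is proved in the Appendix.

\begin{lemma}\label{corrector}
Let $b\in C(\R)$ tend to $0$ at $\pm\infty$ and satisfy $\int_\R b\,\phi'>0$. There is $q\in C^\infty(\R)$, equal to negative constants near $-\infty$ and near $+\infty$, such that $\inf_\R(\Lin q+b)>0$.
\end{lemma}

For such a $q$ and small $\kappa>0$, the function $w:=\phi+\kappa q$ satisfies, by \eqref{tails} and \eqref{harnack},
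\begin{equation}\label{w}
\tfrac12\phi'\le w'\le2\phi',\qquad w\le1-c\kappa,\qquad w<0\ \text{ on }(-\infty,-C|\log\kappa|].
\end{equation}

\section{Geometry of the pockets}\label{S3}

For $p\ne0$ and a symmetric matrix $X$, let $H(p,X):=|p|^{-1}\tr(X|_{p^\perp})$. We write
$$H[\psi]:=H(\nabla\psi,D^2\psi)=\operatorname{div}(\nabla\psi/|\nabla\psi|).$$

\begin{definition}
Let $F\subset\Ob$ be closed and nonempty. A $C^2$ function $\psi$ is a \emph{test} for $F$ at $x\in F$ if $\psi|_F$ has a local maximum at $x$, if $\nabla\psi(x)\ne0$, and if either $x\in\Omega$ or $\nabla\psi(x)\cdot\nu(x)>0$. The set $F$ is an \emph{$h$-barrier} if $H[\psi](x)\le-h$ for every test $\psi$ at every $x\in F$.
\end{definition}

Subtracting $|\cdot-x|^4$ from $\psi$, we may always assume that the maximum is strict. We shall use three observations.
\begin{enumerate}
\item[(a)] There is no test at $x$ if $F$ is a neighbourhood of $x$ in $\Ob$.
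\item[(b)] If $\Sigma$ cuts off $E$, with $H_\Sigma\le-h$ and with $\n\cdot\nu\le0$ on $\partial\Sigma$, then $\overline E$ is an $h$-barrier. On $\Sigma\cap\Omega$ this is the comparison of curvatures at a point of contact. At a point of $\partial\Sigma$ there is no test, because $\nu$ belongs to the tangent cone of $\overline E$.
\item[(c)] A compact $h$-barrier with $h\ge0$ lies in $\overline{B_R}$. Otherwise $|\cdot|$ would be a test at its farthest point, and $H[|\cdot|]>0$.
\end{enumerate}

\begin{lemma}\label{finite}
There is no compact $h$-barrier when $h$ is large.
\end{lemma}

\begin{proof}
Take $r>0$ so small that $\Omega_r:=\{\dist(\cdot,K)\ge2r\}$ is connected and $d=\dist(\cdot,K)$ in $\Ob\setminus\Omega_r$. Let $F$ be a compact $h$-barrier with $h>(N-1)/r$. If $\dist(z,F)=r$ for some $z\in\Omega_r$, then $-|\cdot-z|$ is a test at a nearest point of $F$. Its curvature there is $-(N-1)/r>-h$, which is impossible. By connectedness, $\dist(\cdot,F)>r$ on $\Omega_r$. So $F\subset\Ob\setminus\Omega_r$. Testing with $d$ at its maximum on $F$, we get $h\le\|\Delta d\|_\infty$.
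\end{proof}

\subsection{A comparison principle}
As $K$ satisfies a uniform interior ball condition, there is $\Lambda>0$ such that $(x-y)\cdot\nu(x)<\Lambda|x-y|^2$ for $x\in\partial K$ and $y\in\Ob\setminus\{x\}$. As is usual for Neumann problems (see e.g.\ \cite{GS}), we distort the distance near the wall. We set
$$\Gamma(x,y):=|x-y|\,e^{-\Lambda(d(x)+d(y))},\qquad\Gamma(F,G):=\inf_{F\times G}\Gamma.$$
Note that $\Gamma(x,y)$ is comparable to $|x-y|$.

\begin{lemma}\label{avoid}
There are $t_0,C_1>0$, depending only on $K$, with the following property. If $F$ is a compact $h$-barrier, $G$ is an $h'$-barrier and $t:=\Gamma(F,G)\in(0,t_0]$, then $h+h'\le C_1t$.
\end{lemma}

\begin{proof}
Let $(x,y)$ minimise $\Theta:=\log\Gamma$ on $F\times G$. Put $r:=|x-y|\le Ct$ and $e:=(x-y)/r$. For $t_0$ small, the vectors
$$p:=\nabla_x\Theta=\frac er-\Lambda\nabla d(x),\qquad q:=\nabla_y\Theta=-\frac er-\Lambda\nabla d(y)$$
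are nonzero. By the choice of $\Lambda$, we have $p\cdot\nu(x)<0$ if $x\in\partial K$, and $q\cdot\nu(y)<0$ if $y\in\partial K$.

We apply the theorem of sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $F$ and $G$. For each $\eta>0$ it gives symmetric matrices $X,Y$ with
$$\operatorname{diag}(X,Y)\le D^2\Theta(x,y)+\eta I,$$
such that $(x,p,X)$ is a limit of triples $(x_j,p_j,X_j)$ with $x_j\in F$ and
$$p_j\cdot(z-x_j)+\tfrac12X_j(z-x_j)\cdot(z-x_j)\ge o(|z-x_j|^2)\quad\text{for }z\in F.$$
The same holds for $(y,q,Y)$ and $G$. For large $j$, the opposite of this polynomial, minus any positive multiple of $|z-x_j|^2$, is a test for $F$ at $x_j$. Hence $H(p,X)\ge h$, and likewise $H(q,Y)\ge h'$.

The norms $|p|$ and $|q|$ equal $r^{-1}(1+O(r))$, and the hyperplanes $p^\perp$ and $q^\perp$ make an angle $O(r)$. So there are orthogonal bases $(\xi_i)$ of $p^\perp$ and $(\zeta_i)$ of $q^\perp$ with $|\xi_i|^2=1/|p|$, $|\zeta_i|^2=1/|q|$ and $|\xi_i-\zeta_i|\le Cr^{3/2}$. Then
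$$h+h'\le\sum_i\big(X\xi_i\cdot\xi_i+Y\zeta_i\cdot\zeta_i\big)\le\sum_i\Big(\frac{|\xi_i-\zeta_i|^2}{r^2}+(C+\eta)\big(|\xi_i|^2+|\zeta_i|^2\big)\Big).$$
With $\eta=1$, the right-hand side is at most $Cr$.
\end{proof}

\subsection{Pockets and barriers}

\begin{lemma}\label{calib}
Let $E\subset\Omega$ satisfy $P(E)<\infty$, and let $x\in\spt E$. Suppose that
$$P(E)\le P(E\setminus Z)-h|Z|$$
for all measurable $Z\subset E$ contained in some neighbourhood of $x$. Then every test $\psi$ for $\spt E$ at $x$ satisfies $H[\psi](x)\le-h$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\psi(x)=0$ is a strict maximum. In a small ball $B$ around $x$, the field $V:=\nabla\psi/|\nabla\psi|$ satisfies $\operatorname{div}V>-h$, and $V\cdot\nu>0$ on $\partial K\cap B$. For small $\eta>0$, the set $Z:=E\cap B\cap\{\psi>-\eta\}$ has positive measure and, up to a null set, lies in a compact subset of $B$.

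Let $P_1$ be the perimeter of $E$ in $\Omega\cap B\cap\{\psi>-\eta\}$, and let $P_2$ be the area of $E\cap B\cap\{\psi=-\eta\}$. The flux of $V$ out of $Z$ through $\partial K$ is non-positive. So, for almost every small $\eta$, the divergence theorem gives
$$-h|Z|<\int_Z\operatorname{div}V\le P_1-P_2=P(E)-P(E\setminus Z).$$
This contradicts the assumption.
\end{proof}

\begin{prop}\label{equiv}
If $E$ is an $h$-pocket, then $\spt E$ is a compact $h$-barrier. Conversely, if there is a compact $h_1$-barrier with $h_1\ge0$, then there is an $h$-pocket contained in $B_{R+1}$ for every $h\in(-\frac{N-1}{R+2},h_1)$. Consequently,
\begin{equation}\label{hK2}
h(K)=\sup\{h\ge0\,;\ \text{there is a compact $h$-barrier}\}<\infty.
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{calib} and (a).

For the second, let $F$ be a compact $h_1$-barrier. By (c), we can choose $t\in(0,t_0]$ so small that $C_1t<h_1-h$ and that $O:=\{y\in\Omega\,;\ \Gamma(F,\{y\})<t\}$ lies in $B_{R+1}$. By the direct method, $P(E)+h|E|$ has a minimiser $E$ among the sets with $O\subset E\subset\Omega\cap B_{R+2}$.

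Let $x$ be a point of $\spt E$ farthest from the origin. If $|x|>R+1$, then Lemma~\ref{calib} applies at $x$ and gives $(N-1)/|x|\le-h$. This is false, since $|x|\le R+2$. So $\spt E\subset\overline{B_{R+1}}$, and the outer constraint is inactive.

Hence $P(E)\le P(E\cup Z)+h|Z|$ for all $Z\subset(\Omega\cap B_{R+2})\setminus E$. By Lemma~\ref{calib} and (a), the set $G:=\spt(\Omega\setminus E)$ is a $(-h)$-barrier. We have $\Gamma(F,G)\ge t$, and Lemma~\ref{avoid} excludes equality. So the inner constraint is also inactive near the interface of $E$, and $E$ is an $h$-pocket.

Formula \eqref{hK2} follows from these two assertions and Lemma~\ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assertion (i) is contained in Proposition~\ref{equiv}. Assertion (iii) follows from the regularity of pockets, from (b) and from \eqref{hK2}.

For (ii), the Fredholm alternative gives a smooth $\xi$ solving \eqref{Jacobi} with right-hand sides $1$ in $\Sigma$ and $-1$ on $\partial\Sigma$. Extend $\xi\n$ to a vector field tangent to $\partial K$, and let $\Sigma_\eta$ be the image of $\Sigma$ under its flow at time $\eta$. The first variation of the mean curvature is $-(\Delta_\Sigma\xi+|A_\Sigma|^2\xi)$, and that of $\n$ is $-\nabla_\Sigma\xi$. Therefore
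$$H_{\Sigma_\eta}=-\eta+O(\eta^2),\qquad\n\cdot\nu=-\eta+O(\eta^2)\ \text{ on }\partial\Sigma_\eta.$$
By (b), there is a compact $\frac\eta2$-barrier for small $\eta>0$. We conclude by \eqref{hK2}.
\end{proof}

\begin{prop}\label{nobarrier}
Under either assumption of Theorem~\ref{T3}(i), there is no compact $0$-barrier.
\end{prop}

\begin{proof}
Suppose that $F$ is one. If $K$ is starshaped, we may assume that $0$ is an interior point of $K$ and that $x\cdot\nu\ge0$ on $\partial K$. For small $\eta>0$, the function $\psi:=|\cdot|+\eta d$ satisfies $\nabla\psi\ne0$ and $H[\psi]>0$ in $\Ob\cap\overline{B_R}$, and $\nabla\psi\cdot\nu>0$ on $\partial K$. It is a test at its maximum on $F$, which is a contradiction.

Now let $N=2$. By Proposition~\ref{equiv}, there are $h$-pockets in $B_{R+1}$ for all $h<0$ close to $0$. Their interfaces are nonempty, since $\Omega$ is connected. They consist of arcs of radius $1/|h|$, and a full circle does not fit in $B_{R+1}$. So we find an arc in $\Ob\cap\overline{B_{R+1}}$ that is orthogonal to $\partial K$ at both ends.

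The length of this arc is bounded above as $h\to0$. It is also bounded below, because along the arc $d$ starts with derivative $1$ and has bounded second derivative. A subsequence of these arcs thus converges to a double normal.
\end{proof}

\section{Construction of curved sub-solutions}\label{S4}

The following proposition bounds the curvature of $F(u)$ at a point of contact. The contact is required only on a ball much smaller than the radius of curvature. This will let us use the proposition close to the wall.

\begin{prop}\label{curv}
Let $\lambda_n\to\infty$ and $\kappa_n\to0^+$, and put $r_n:=\kappa_n^{-2/3}$. Let $D_n$ be a translate of $\lambda_n\Omega$. Let $u_n$ be a super-solution in $D_n$ with parameter $\mu_n$, where $\mu_n/\kappa_n\to m\in\R$, and suppose that $0\in F(u_n)$. Let $\psi_n\in C^2(B_{2r_n})$ satisfy $\psi_n(0)=0$ and $\psi_n\le0$ on $F(u_n)\cap B_{2r_n}$. Assume that
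$$\nabla\psi_n(0)\to p\ne0,\qquad\sup_{B_{2r_n}}|\kappa_n^{-1}D^2\psi_n-X|\to0.$$
Assume finally that the inner normal of $D_n$ tends to $p/|p|$ uniformly on $\partial D_n\cap B_{2r_n}$, this set being possibly empty. Then
$$\sigma H(p,X)+m\le0.$$
\end{prop}

\begin{proof}
Suppose the contrary. After scaling $\psi_n$, rotating and passing to a subsequence, we may assume that $\nabla\psi_n(0)=e_1$. We drop the index $n$. All the terms $o(\cdot)$ below are uniform as $n\to\infty$. Note that $\kappa r\to0$.

\medskip\noindent\emph{Step 1: A comparison surface.}
Choose $\eta>0$ so small that the symmetric matrix $A$ defined by $Ae_1=0$ and $A=X-2\eta I$ as a quadratic form on $e_1^\perp$ satisfies $\sigma\tr A+m>0$. Let $\rho$ be the signed distance to the paraboloid $\{x_1+\frac\kappa2Ax\cdot x=0\}$, positive on the side of $e_1$. By scaling, $\rho$ is smooth in $B_{2r}$, where
$$|\nabla\rho|=1,\qquad\nabla\rho=e_1+o(1),\qquad D^2\rho=\kappa A+o(\kappa).$$
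There is $v\in\R^N$ such that $Xx\cdot x+2x_1(v\cdot x)=Ax\cdot x+2\eta|x|^2$ for all $x$. Taylor's formula then gives
$$(1+\kappa\,v\cdot x)\,\psi(x)=\rho(x)+\eta\kappa|x|^2+o(\kappa)|x|^2\quad\text{in }B_{2r}.$$
Hence, for large $n$,
\begin{equation}\label{gap}
\rho(x)\le-\tfrac\eta2\kappa|x|^2\quad\text{for }x\in F(u)\cap B_{2r}.
\end{equation}

\medskip\noindent\emph{Step 2: The sub-solutions.}
Let $b:=(\tr A)\,a+m\,g(\phi)$, so that $\int b\,\phi'=\sigma\tr A+m>0$. Let $q$ be given by Lemma~\ref{corrector}, and set
$$w:=\phi+\kappa q,\qquad\underline u_t(x):=w(\rho(x)-t)\quad\text{for }t\in\R.$$
We claim that, for large $n$ and all $t$,
\begin{equation}\label{strict}
L_D\underline u_t(x)+f_\mu(\underline u_t(x))>0\quad\text{if }x\in\overline D\cap B_r\text{ and }\underline u_t(x)\in[0,1].
\end{equation}
Put $s:=\rho(x)-t$ and $e:=\nabla\rho(x)$. For $|z|\le1$,
$$\underline u_t(x+z)=\phi(s+e\cdot z)+\tfrac\kappa2\,\phi'(s+z_1)\,Az\cdot z+\kappa\,q(s+e\cdot z)+o(\kappa).$$
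We integrate against $J$, and use its radial symmetry together with \eqref{front} and \eqref{sigma}. This gives
\begin{equation}\label{expand}
L_{\R^N}\underline u_t(x)+f_\mu(\underline u_t(x))=\kappa\,(\Lin q+b)(s)+o(\kappa)>0.
\end{equation}
It remains to check that
$$I:=\int_{\{x+z\notin D\}}J(z)\big(\underline u_t(x+z)-\underline u_t(x)\big)\dd z\le0.$$

We may assume that $\tau:=\dist(x,\partial D)<1$. For $|z|\le1$, the signed distance from $x+z$ to $\partial D$ is $\tau+z_1+o(1)$, while $\rho(x+z)-\rho(x)=z_1+o(1)$. Fix $\tau_0>0$ such that $J$ has positive mass in $\{z_1\le-2\tau_0\}$.

If $\tau\ge\tau_0$, then $\rho(x+z)<\rho(x)$ whenever $x+z\notin D$, and $I\le0$ because $w$ is increasing. If $\tau<\tau_0$, we use \eqref{harnack} and \eqref{w}. They show that $\underline u_t(x+z)-\underline u_t(x)$ is at most $o(1)\phi'(s)$ whenever $x+z\notin D$, and at most $-c\,\phi'(s)$ when $z_1\le-2\tau_0$. In the latter case $x+z\notin D$. So again $I\le0$, and \eqref{strict} follows.

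\medskip\noindent\emph{Step 3: Sliding.}
Fix $s_0$ with $\phi(s_0)>1-\delta$. For large $n$ we have $\underline u_{-s_0}(0)>1-\delta\ge u(0)$. On the other hand, $\underline u_t<0$ on $\overline{B_{r+1}}$ when $t$ is large. So there is $t>-s_0$ such that $\underline u_t\le u$ on $\overline D\cap\overline{B_{r+1}}$, with equality at some point $x_*$.

If $|x_*|<r$, then $L_Du+f_\mu(u)\ge L_D\underline u_t+f_\mu(\underline u_t)>0$ at $x_*$, which is impossible. Thus $r\le|x_*|\le r+1$. Since $\underline u_t(x_*)\ge0$, \eqref{w} gives $\rho(x_*)\ge-C|\log\kappa|$.

Let $y\in F(u)$. If $|y|<r/2$ or $|y|\ge2r$, then $|y-x_*|\ge r/2$. Otherwise $\rho(y)\le-\frac\eta8\kappa^{-1/3}$ by \eqref{gap}. As $\rho$ is $1$-Lipschitz, we obtain $\dist(x_*,F(u))\ge c\kappa^{-1/3}$. By Lemma~\ref{decay} and \eqref{w},
$$1-e^{-c\kappa^{-1/3}}\le u(x_*)=\underline u_t(x_*)\le1-c\kappa.$$
This is false for large $n$.
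\end{proof}

\section{A Liouville theorem in a half-space}\label{S5}

This section is the source of the right-angle condition.

\begin{prop}\label{wedge}
Let $D=\{x_N>0\}$, and let $u$ be a super-solution in $D$ with parameter $\mu=0$. Suppose that $u\ge1-\delta$ in $D\cap\{x_1+2\alpha x_N>0\}$ for some $\alpha>0$. Then $u\equiv1$.
\end{prop}

\begin{proof}
\noindent\emph{Step 1: Reduction to a monotone function of two variables.}
Let
$$U(\xi,y):=\inf\{u(x)\,;\ x_1\ge\xi,\ x_N=y\}.$$
As a function of $(x_1,x_N)$, this is an infimum of translates of $u$ parallel to $\partial D$. Since $\T_0$ preserves order, $U$ is a super-solution. It is non-decreasing in $\xi$, and Lemma~\ref{decay} gives
\begin{equation}\label{Udecay}
1-U(\xi,y)\le e^{-c(\xi+2\alpha y)}\quad\text{when }\xi+2\alpha y\ge0.
\end{equation}
The limit $V(y):=U(-\infty,y)$ is Lipschitz. As $V\le U\le u$, it suffices to prove that $V\equiv1$.

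\medskip\noindent\emph{Step 2: The equation for the level sets.}
Let $J_2$ be the marginal of $J$ on the plane $(x_1,x_N)$, and put
$$k(\xi,y):=\int_0^\xi J_2(t,y)\dd t.$$
This function is odd and non-decreasing in $\xi$, even in $y$, and $k(+\infty,y)=J_1(y)/2$.

Write $z=(s,y)$ and $z'=(s',y')$ for the points of $Q:=(0,1)\times(0,\infty)$. Define
$$X(z):=\inf\{\xi\,;\ U(\xi,y)>s\}\in[-\infty,\infty),\qquad Q_0:=\{X>-\infty\}.$$
Up to a null set, $Q_0=\{s>V(y)\}$. We have $U(\xi,y)=|\{s\,;\ X(s,y)<\xi\}|$, and $U(X(z),y)=s$ for $z\in Q_0$. We insert the first identity in the super-solution inequality at the point $(X(z),y)$. For $z\in Q_0$, this gives
\begin{equation}\label{AX}
\A X(z):=\int_Qk\big(X(z)-X(z'),y-y'\big)\dd z'+B(z)\le0,
\end{equation}
where
$$B(s,y):=\J(y)\big(\tfrac12-s\big)+f_0(s),\qquad\J(y)=\int_0^\infty J_1(y-y')\dd y'.$$

We apply the same transformation to the tilted front $\phi\big((\xi+\alpha y)/\sqrt{1+\alpha^2}\big)$. It yields
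$$Y(z):=\sqrt{1+\alpha^2}\,\phi^{-1}(s)-\alpha y.$$
The function $\A Y$ is bounded. It vanishes for $y\ge1$, because the front solves the equation there. We abbreviate $k_X:=k(X(z)-X(z'),y-y')$, and similarly $k_Y$.

\medskip\noindent\emph{Step 3: Comparison of fluxes.}
If $S\subset Q_0$ has finite measure, the antisymmetry of $k_X$ in $(z,z')$ gives
\begin{equation}\label{flux}
\int_S\A X=\int_S\int_{Q\setminus S}k_X+\int_SB,
\end{equation}
and the same holds for $Y$. By \eqref{Udecay} and \eqref{tails},
$$X(z)-Y(z)\le-\alpha y+C\big(1+|\log s|+|\log(1-s)|\big).$$
So $S_M:=\{X-Y>-M\}$ has finite measure for each $M$. If $z\in S_M$ and $z'\notin S_M$, then $k_X\ge k_Y$. If moreover $z'\notin Q_0$, then $k_X=\frac12J_1(y-y')$. Hence \eqref{AX} and \eqref{flux} give
$$0\ge\int_{S_M}\A Y+\int_{S_M}\int_{Q\setminus Q_0}\big(\tfrac12J_1(y-y')-k_Y\big).$$
The last integrand is non-negative, and $S_M$ increases to $Q_0$ as $M\to\infty$. Let $T\ge1$ and $Q_T:=Q_0\cap\{y<T\}$. Since $\A Y=0$ on $Q_0\setminus Q_T$, we obtain
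$$0\ge\int_{Q_T}\A Y+\int_{Q_T}\int_{Q\setminus Q_0}\big(\tfrac12J_1(y-y')-k_Y\big).$$
Using \eqref{flux} for $Y$ with $S=Q_T$, we rewrite this as
\begin{equation}\label{main}
0\ge\int_{Q_T}B+\frac12\int_{Q_T}\int_{Q\setminus Q_0}J_1(y-y')+\int_{Q_T}\int_{Q_0\setminus Q_T}k_Y.
\end{equation}

\medskip\noindent\emph{Step 4: Conclusion.}
Let $W(v):=\int_v^1f_0$. This function vanishes at $0$ and $1$, and is positive in between. After integration in $s$ and $s'$, the first two terms of \eqref{main} add up to
$$\int_0^TW(V)\dd y+\frac12\int_0^T\!\!\int_0^\infty J_1(y-y')(1-V(y))(V(y')-V(y))\dd y'\dd y.$$
By symmetrisation, the part $y'<T$ of the double integral equals
$$\frac14\int_0^T\!\!\int_0^TJ_1(y-y')(V(y)-V(y'))^2\dd y'\dd y\ge0.$$
Therefore
\begin{equation}\label{WR}
\int_0^TW(V)\dd y+\mathcal R(T)\le0\quad\text{for all }T\ge1,
\end{equation}
where
$$\mathcal R(T):=\int_0^T\!\!\int_T^\infty\Big[\tfrac12J_1(y-y')(1-V(y))(V(y')-V(y))+\int_{V(y)}^1\int_{V(y')}^1k_Y\dd s'\dd s\Big]\dd y'\dd y.$$
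Only the values $y,y'\in[T-1,T+1]$ contribute, so $\mathcal R$ is bounded. Hence $W(V)$ is integrable. As $V$ is Lipschitz, $V(y)$ tends to $0$ or to $1$ as $y\to\infty$.

Suppose that $V\to0$. Put $\omega:=\sqrt{1+\alpha^2}\,(\phi^{-1}(s)-\phi^{-1}(s'))$. Exchanging $s$ and $s'$ turns $\omega$ into $-\omega$, so that
\begin{align*}
\lim_{T\to\infty}\mathcal R(T)&=\int_0^1\tau\int_0^1\!\!\int_0^1k(\omega+\alpha\tau,\tau)\dd s'\dd s\dd\tau\\
&=\frac12\int_0^1\tau\int_0^1\!\!\int_0^1\int_{\omega-\alpha\tau}^{\omega+\alpha\tau}J_2(t,\tau)\dd t\dd s'\dd s\dd\tau.
\end{align*}
This is positive, because $\alpha>0$ and $\omega$ takes all real values. That contradicts \eqref{WR}.

So $V\to1$, and then $\mathcal R(T)\to0$. Now \eqref{WR} gives $W(V)\equiv0$. By continuity, $V\equiv1$.
\end{proof}

\section{The limit of large obstacles}\label{S6}

We can now identify the limit of the uninvaded sets. No condition at infinity and no energy bound is needed.

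\begin{prop}\label{limit}
Let $\lambda_n\to\infty$ and $\lambda_n\mu_n\to\sigma h$, with $h\in\R$. Let $u_n$ be a super-solution in $\lambda_n\Omega$ with parameter $\mu_n$, and put $F_n:=\lambda_n^{-1}F(u_n)$. If $F:=\limsup F_n$ is nonempty, it is an $h$-barrier.
\end{prop}

\begin{proof}
Let $\psi$ be a test for $F$ at $x_0$, with a strict maximum on $F\cap\overline B$, where $B$ is a small ball centred at $x_0$. Put $p:=\nabla\psi(x_0)$. We pass to a subsequence along which $\dist(x_0,F_n)\to0$. If $\Psi_n\to\psi$ uniformly on $\Ob\cap\overline B$, and if $x_n$ maximises $\Psi_n$ on $F_n\cap\overline B$, then $x_n\to x_0$. We shall apply Proposition~\ref{curv} to $u_n(\lambda_nx_n+\cdot)$ and to
$$\psi_n(x):=\lambda_n\big(\Psi_n(x_n+x/\lambda_n)-\Psi_n(x_n)\big).$$

\medskip\noindent\emph{Case 1: $x_0\in\Omega$, or $x_0\in\partial K$ and $p=|p|\,\nu(x_0)$.}
Take $\Psi_n:=\psi$ and $\kappa_n:=1/\lambda_n$. Since $r_n/\lambda_n\to0$, Proposition~\ref{curv} applies with $X=D^2\psi(x_0)$ and $m=\sigma h$. It gives $H[\psi](x_0)\le-h$.

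\medskip\noindent\emph{Case 2: $x_0\in\partial K$ and $0<p\cdot\nu<|p|$, where $\nu:=\nu(x_0)$.}
Take
$$\Psi_n:=\psi+\lambda_n^{-1}\beta(\lambda_nd),\qquad\beta(t):=-\tfrac12(p\cdot\nu)(1+t)^{3/4},$$
and put $t_n:=\lambda_nd(x_n)\ge0$. Note that $\beta''(t)=c\,(1+t)^{-5/4}$.

We first show that $t_n\to\infty$. Otherwise $t_n\to t_*$ along a subsequence. Let $\bar x_n$ be the projection of $x_n$ on $\partial K$. By the uniform Lipschitz bound, a subsequence of $u_n(\lambda_n\bar x_n+\cdot)$ converges locally uniformly to a super-solution $u$ in the half-space $\{x\cdot\nu>0\}$, with parameter $0$. Moreover $u(t_*\nu)\le1-\delta$.

Let $x$ be a point of this half-space with $u(x)<1-\delta$. Then $\bar x_n+x/\lambda_n\in F_n\cap B$ for large $n$, so $\Psi_n(\bar x_n+x/\lambda_n)\le\Psi_n(x_n)$. We subtract $\psi(\bar x_n)$, multiply by $\lambda_n$ and let $n\to\infty$. This gives $p\cdot x+\beta(x\cdot\nu)\le C$, with $C$ independent of $x$. Since $(1+t)^{3/4}\le1+t$, we deduce that
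$$\big(p-\tfrac12(p\cdot\nu)\nu\big)\cdot x\le C.$$
The vector on the left has a positive normal component and a nonzero tangential component. After a rigid motion, Proposition~\ref{wedge} applies and gives $u\equiv1$. This is a contradiction.

So $t_n\to\infty$. We now take
$$\kappa_n:=\lambda_n^{-1}+\beta''(t_n).$$
Then $r_n\le\min\{\lambda_n^{2/3},Ct_n^{5/6}\}$, so that $r_n=o(\lambda_n)$ and $r_n=o(t_n)$. In particular $B_{2r_n}(\lambda_nx_n)\subset\lambda_n\Omega$. Along a subsequence, $(\lambda_n\kappa_n)^{-1}\to\vartheta\in[0,1]$. We have $\nabla\psi_n(0)\to p$ and
$$D^2\psi_n=\lambda_n^{-1}\big(D^2\psi+\beta'(\lambda_nd)D^2d\big)+\beta''(\lambda_nd)\,\nabla d\otimes\nabla d,$$
where the right-hand side is evaluated at $x_n+x/\lambda_n$. For $x\in B_{2r_n}$ we have $\lambda_nd=t_n(1+o(1))$. Hence Proposition~\ref{curv} applies with
$$X=\vartheta D^2\psi(x_0)+(1-\vartheta)\,\nu\otimes\nu,\qquad m=\vartheta\sigma h.$$
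It gives
$$\vartheta\big(H[\psi](x_0)+h\big)+\frac{1-\vartheta}{|p|}\Big(1-\frac{(p\cdot\nu)^2}{|p|^2}\Big)\le0.$$
The last bracket is positive. Therefore $\vartheta>0$ and $H[\psi](x_0)\le-h$.
\end{proof}

\begin{lemma}\label{confine}
For all large $\lambda$, every super-solution in $\lambda\Omega$ with parameter $\mu\ge0$ that tends to $1$ at infinity satisfies $F(u)\subset B_{\lambda(R+1)}$.
\end{lemma}

\begin{proof}
Since $g\ge0$, we may assume that $\mu=0$. Suppose that there are counterexamples $u_n$ with $\lambda_n\to\infty$. Let $x_n$ be a farthest point of the compact set $F(u_n)$, so that $R_n:=|x_n|\ge\lambda_n(R+1)$. Its distance to $\lambda_nK$ is at least $R_n/(R+1)$, which is much larger than $R_n^{2/3}$. Along a subsequence, Proposition~\ref{curv} applies to $u_n(x_n+\cdot)$, with $\kappa_n=1/R_n$, $\psi_n=|x_n+\cdot|-R_n$ and $m=0$. It gives $\sigma(N-1)\le0$, which is absurd.
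\end{proof}

\section{Proofs of the main theorems}\label{S7}

\subsection{The Liouville property}

\begin{prop}\label{Liouville}
Let $h\ge0$, and suppose that there is no compact $h$-barrier. Then, for all large $\lambda$, the pair $(\lambda K,f)$ has the Liouville property for every continuous $f\ge f_{\sigma h/\lambda}$.
\end{prop}

\begin{proof}
Otherwise there are $\lambda_n\to\infty$ and nontrivial solutions $v_n$ of \eqref{P} in $\lambda_n\Omega$, with nonlinearities at least $f_{\mu_n}$, where $\mu_n:=\sigma h/\lambda_n$. Then $u_n:=\T_{\mu_n}v_n$ is a super-solution with parameter $\mu_n$. It tends to $1$ at infinity, and $u_n\not\equiv1$ because $u_n\le v_n$ a.e. By Lemmas~\ref{decay} and \ref{confine}, the sets $\lambda_n^{-1}F(u_n)$ are nonempty and contained in $B_{R+1}$. By Proposition~\ref{limit}, their upper limit is a compact $h$-barrier. This is a contradiction.
\end{proof}

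Together with \eqref{hK2}, this proves Theorem~\ref{T1}(i). Together with Proposition~\ref{nobarrier}, it proves Theorem~\ref{T3}(i).

\subsection{Construction of nonconstant solutions}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Increasing $h$ if necessary, we may assume that $0<h<h_1$. By Proposition~\ref{equiv}, $F:=\spt E$ is a compact $h_1$-barrier. Fix $t\in(0,t_0]$ with $C_1t<h_1-h$. Then fix $R'>R+2$ so large that $\Gamma(F,\R^N\setminus B_{R'-2})>t$. Let $D:=\lambda\Omega$ and $\bar\mu:=\sigma h/\lambda$.

\medskip\noindent\emph{Step 1: An increasing sequence of sub-solutions.}
Let $q$ be given by Lemma~\ref{corrector} for $b=\sigma h\,g(\phi)$, and let $w:=\phi+\lambda^{-1}q$. For large $\lambda$ we have, wherever $w\ge0$,
$$J_1*w-w+f_{\bar\mu}(w)=\lambda^{-1}(\Lin q+b)+O(\lambda^{-2})>0.$$
Set $u_0(x):=\max\{0,w(|x|-\lambda R')\}$. By \eqref{w}, $u_0$ vanishes in $B_{\lambda(R'-1)}$.

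If $u_0(x)>0$, then $B_1(x)\subset D$. In that case $u_0$ lies above the function $y\mapsto w(y\cdot x/|x|-\lambda R')$ and touches it at $x$. So $L_Du_0+f_{\bar\mu}(u_0)\ge0$ at $x$. This inequality is obvious where $u_0=0$.

Consequently, the functions $u_{j+1}:=\T_{\bar\mu}u_j$, $j\ge0$, form a non-decreasing sequence of sub-solutions. Their limit $u$ is a Lipschitz solution. Since $u\ge u_0>1-\delta$ outside a bounded set, Lemma~\ref{decay} shows that $u\to1$ at infinity.

\medskip\noindent\emph{Step 2: The sequence does not reach the pocket.}
Let $G_j:=\lambda^{-1}\{u_j\ge\delta\}$. We claim that, for large $\lambda$,
\begin{equation}\label{away}
\Gamma(F,G_j)>t\quad\text{for all }j\ge1.
\end{equation}
This holds for $j=1$ by the choice of $R'$. Since $f_{\bar\mu}(\delta)<0$, we have $\T_{\bar\mu}\delta<\delta$. So every point of $G_{j+1}$ lies within $1/\lambda$ of $G_j$, and hence $\Gamma(F,G_{j+1})\ge\Gamma(F,G_j)-C/\lambda$.

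Suppose that \eqref{away} fails along a sequence $\lambda_n\to\infty$. For each $n$, let $G^n$ be the first of the sets $G_j$ for which it fails. Then
$$t-C/\lambda_n\le\Gamma(F,G^n)\le t.$$
Thus $G:=\limsup G^n$ is nonempty and $\Gamma(F,G)=t$. By Remark~\ref{dual} and Proposition~\ref{limit}, $G$ is a $(-h)$-barrier. Lemma~\ref{avoid} now gives $h_1-h\le C_1t$, against the choice of $t$. This proves \eqref{away}.

It follows that $u\le\delta$ at all points within distance $c\lambda$ of $\lambda F$. Applying Lemma~\ref{decay} to $1-u$, we obtain $u\le e^{-c\lambda}$ on $\lambda F$.

\medskip\noindent\emph{Step 3: Smaller values of $\mu$.}
Let $0\le\mu\le\bar\mu$. Then $u$ is a super-solution with parameter $\mu$. Its iterates under $\T_\mu$ form a non-increasing sequence of super-solutions, each of which tends to $1$ at infinity. By Lemmas~\ref{confine} and \ref{decay}, this convergence at infinity is uniform along the sequence. The limit is therefore a Lipschitz solution of \eqref{P} with data $(\lambda K,f_\mu)$, and it lies below $u$.
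\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
Since $K$ and $\Omega$ are connected, $\partial K$ is a Jordan curve. The double normal thus cuts off a bounded part of $\Omega$. Identify it with $[0,\ell]$. The solutions of \eqref{Jacobi} are the affine functions $\xi$ with $\xi'(0)=k_1\xi(0)$ and $\xi'(\ell)=-k_2\xi(\ell)$. A nonzero one exists if and only if $k_1+k_2+\ell k_1k_2=0$. We conclude by Theorem~\ref{T2}(ii).
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{corrector}]
Let $C_0(\R)$ be the space of continuous functions vanishing at infinity. We first show that the closure of $\Lin(C_c^\infty(\R))$ in $C_0(\R)$ contains every $\tilde b\in C_0(\R)$ with $\int\tilde b\,\phi'=0$. By the Hahn--Banach theorem, it suffices to show that a finite measure $m$ annihilating $\Lin(C_c^\infty(\R))$ is a multiple of $\phi'$.

Such a measure satisfies $(1-f_0'(\phi))\,m=J_1*m$. So it has a continuous, bounded and integrable density, which we write as $\zeta\phi'$. Using $\Lin\phi'=0$, we find
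$$0=-\int_\R\zeta\phi'\,\Lin(\zeta\phi')=\frac12\iint_{\R^2}J_1(s-t)\,\phi'(s)\phi'(t)\,(\zeta(s)-\zeta(t))^2\dd s\dd t.$$
Since $J_1>0$ near $0$, the function $\zeta$ is constant, as required.

Now put $c_1:=\frac12\int b\,\phi'>0$. Let $q_0$ be a smooth function equal to $2c_1/f_0'(0)$ near $-\infty$ and to $2c_1/f_0'(1)$ near $+\infty$. Both constants are negative. The function $\tilde b:=2c_1-\Lin q_0-b$ belongs to $C_0(\R)$. Moreover $\int\tilde b\,\phi'=0$, because $\int\phi'=1$ and $\int\phi'\Lin q_0=\int q_0\Lin\phi'=0$. So there is $q_1\in C_c^\infty(\R)$ with $|\Lin q_1-\tilde b|\le c_1$. Then $q:=q_0+q_1$ satisfies $\Lin q+b\ge c_1$.
\end{proof}

\end{document}
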